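\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\def\bR{{\mathbb R}}
\def\bT{{\mathbb T}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\bD{{\mathbf D}}
\def\sC{{\mathscr C}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sG{{\mathscr G}}
\def\sH{{\mathscr H}}
\def\sS{{\mathscr S}}
\def\bs{\mathbf{s}}
\def\fm{\mathfrak{m}}
\def\fk{\mathfrak{k}}
\def\mt{\curlywedge}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Skip-free processes with killing]{On skip-free processes with killing on the line and on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

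\subjclass[2020]{Primary 31C25, 60J35, 60J45, 60J60.}

\begin{abstract}
A theorem of L.~Li identifies the regular skip-free Hunt processes without killing inside, on a nearly closed subset of the line, with quasidiffusions. The case with killing was left open. We settle that case and extend the classification from the line to arbitrary compact real trees. Let $E$ be a Borel subset of such a tree containing its branch points. Let $X$ be a Borel right process on $E$ that does not jump over points and can reach every state, except possibly the non-isolated leaves. We prove that $X$ is symmetric, and that such processes correspond one-to-one to a class of triples $(\bs,\fm,\fk)$ of a scale, a speed measure and a killing measure, up to a constant factor. The Dirichlet form of $X$ is given explicitly, and $X$ is obtained from a Brownian motion on the tree by killing and time change. No quasi-left-continuity, closedness or local compactness is assumed. In contrast to the line, the scale of a regular diffusion on a tree can be discontinuous.
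\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On an interval, a process with a discontinuous scale can be had only by giving up the strong Markov property or by rebuilding the state space; see Sch\"utze \cite{S79} and Li \cite{L22}. Rebuilding leads to processes which may jump, but never over a point of the state space. This paper determines all regular processes with this property, with killing allowed, on the line and on trees. On a tree it turns out that discontinuous scales occur even for regular diffusions.

The model for such a result is the description of a regular diffusion on an interval by a scale function, a speed measure and a killing measure; see It\^o and McKean \cite{IM74}. If the speed measure is not fully supported, the time-changed Brownian motion jumps across the gaps of the support and is called a \emph{quasidiffusion}. Processes of this kind already appear in Stone \cite{St63}. Their pathwise characterization is due to Li \cite[Theorem~6.1]{L22}. He considers a Hunt process on a set $E\subset[-\infty,\infty]$ which becomes closed when its two endpoints are added, and he imposes three conditions: the process is skip-free, every state can be reached from every state, and there is no killing inside. He proves that, after a change of scale, these processes are exactly the quasidiffusions without killing inside, and he identifies their Dirichlet forms. This theory is developed in \cite{L23a,L23b,LL23,LY23}. The removal of the third condition is proposed as a problem in both \cite{L22} and \cite{L23a}.

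On real trees the existing theory runs in the opposite direction: a metric and a measure are given, and a symmetric process is constructed. This was done by Krebs \cite{Kr95} for the continuum random tree, by Kigami \cite{Ki95} for dendrites, by Evans \cite{E00} for a class of trees which need not be locally compact, and by Athreya, Eckhoff and Winter \cite{AEW13} for locally compact real trees. Closest to our setting is the work of Athreya, L\"ohr and Winter \cite{ALW17}. They allow gaps, and characterize their processes by an occupation time formula written in terms of the given metric and measure. For finite graphs, general diffusions are described by scales, speed measures and gluing conditions \cite{FW93}. On a star graph they are time changes of Walsh Brownian motion, as shown by Anagnostakis \cite{A25}. We know of no result that produces the metric and the measures on a general tree from pathwise assumptions alone.

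Our main result, Theorem~\ref{THMmain}, does this. It gives a bijection between skip-free right processes on a subset $E$ of a compact real tree and \emph{strictly admissible} triples $(\bs,\fm,\fk)$, taken up to a constant factor. The process is $\fm$-symmetric with Dirichlet form
\begin{equation}\label{eq:intro}
\sE(f,f)=\frac12\int_E\Big(\frac{df}{d\bs}\Big)^2d\bs+\frac12\sum_{(a,b)}\frac{(f(b)-f(a))^2}{\bs(b)-\bs(a)}+\int_E f^2\,d\fk,
\end{equation}
where the sum runs over the gaps of $E$. It is also a killed and time-changed Brownian motion. This improves \cite[Theorem~6.1]{L22} in four respects.
\begin{itemize}
\item[(1)] Arbitrary killing is allowed. This solves the problem mentioned above; see Corollary~\ref{CORline}.
\item[(2)] The process is only a Borel right process on a Borel set. That this set is nearly closed is a conclusion. So is the Hunt property, for processes on the line all of whose states communicate.
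\item[(3)] Non-isolated leaves need not be reachable. This admits entrance boundaries, and also boundaries which are hit although none of their points is.
\item[(4)] The line is replaced by any compact real tree. Branch points may be dense and of infinite degree, and $E$ need not be locally compact.
\end{itemize}
In this generality $\bs$ need not be continuous and $\fm$ need not be Radon, so admissibility is expressed through the domain of \eqref{eq:intro}. For a continuous finite scale on a locally compact set it reduces to the usual conditions. Reducible processes are not treated. They need not be symmetric, and neither need processes on a set that misses a branch point.

With killing, exit probabilities no longer define the scale, and we do not follow the route of \cite{L22}. We compute the $1$-resolvent from the Laplace transforms of hitting times, and read off the scale and the killing measure from an integral representation of the constant function $1$. Several ingredients have classical models. An irreducible Markov chain on a finite tree is reversible by Kolmogorov's criterion \cite{Ke79}. The factorization of Green functions and Martin kernels along the arcs of a discrete tree goes back to Cartier \cite{C72}. Dividing by a positive solution to remove killing is Doob's $h$-transform. Our negligible sets are Fuglede's exceptional families of curves \cite{Fu57}.

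The forms are introduced in \S\ref{SEC2} and their processes are constructed in \S\ref{SEC3}. In \S\ref{SEC4} we start from a skip-free process and recover its triple. The two directions are combined in \S\ref{SEC5}, and \S\ref{SEC6} contains examples.

\subsection*{Notations}
A Borel right process is a normal, right continuous, strong Markov process with a Borel transition function $(P_t)$. Its cemetery is isolated, its lifetime is $\zeta$, its resolvent is $(U^\alpha)$, and $U:=U^1$. We put $T_y:=\inf\{t\geq0:X_t=y\}$, $\sigma_F:=\inf\{t>0:X_t\in F\}$ and $\sigma_y:=\sigma_{\{y\}}$. Two processes are \emph{equivalent} if they have the same transition function. For Dirichlet forms we follow \cite{CF12,FOT11}.

\section{Dirichlet forms related to scales on trees}\label{SEC2}

\subsection{State spaces}

Let $\bT$ be a compact real tree with more than one point. Thus $\bT$ is a compact metric space in which any two points $x,y$ are joined by a unique arc $[x,y]$, and this arc is isometric to an interval. The three arcs between $x,y,z$ have one common point $c(x,y,z)$, which depends continuously on $x,y,z$. The components of $\bT\setminus\{a\}$ are the \emph{branches} at $a$. They are open and at most countable in number. The point $a$ is a \emph{leaf} if there is one branch, and a \emph{branch point} if there are at least three. Every branch contains a leaf. We always assume:
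\begin{itemize}
\item[(E)] $E\subset\bT$ is a Borel set containing all branch points, and its closure $\overline E$ contains all leaves.
\end{itemize}
In particular $E$ is stable under $c$.

\begin{remark}
Any Borel set with at least two points that is stable under $c$ satisfies (E) in the closed subtree which it spans. This covers the Borel subsets of $[-\infty,\infty]$. Compactness is no restriction either. In a complete separable real tree, join the points of a dense sequence successively to the subtree already spanned, and shrink the new arcs so that their lengths become summable. The completion for the new metric is a compact real tree. The original tree is mapped into it continuously and injectively, and arcs are preserved.
\end{remark}

A \emph{tip} is a leaf which is not isolated in $\overline E$. Let $L$ be the set of tips and
\[
S:=\bT\setminus L,\qquad E^\circ:=E\setminus L .
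\]
The set $E^\circ$ accumulates at a tip $z$ along every arc ending at $z$. Otherwise some arc $(a,z)$ would miss $E$ and so contain no branch point. Then $(a,z]$ would be open and $z$ would be isolated in $\overline E$. It follows that every branch meets $E^\circ$.

Fix a root $o\in E^\circ$. Write $x\leq y$ if $x\in[o,y]$, and put $x\mt y:=c(o,x,y)$ and $\bT_x:=\{y:y\geq x\}$. The closed sets $\bT_x$, $x<z$, form a neighbourhood base at a tip $z$. Fix a dense sequence $(p_i)$ in $E^\circ$. The finite trees $S_n:=\bigcup_{i\leq n}[o,p_i]$ increase to $S$. The maps $\pi_ny:=\max_{i\leq n}(y\mt p_i)$ are continuous retractions onto $S_n$. They send $E$ into $E^\circ$, and $\pi_ny\uparrow y$ for all $y\in\bT$.

Extending the terminology of \cite{L22}, we call $E$ \emph{nearly closed} if $\overline E=E\cup L$. This holds if and only if $E\cap[x,y]$ is closed for all $x,y\in E^\circ$, because an open arc missing $E$ is open in $\bT$. In that case $S\setminus E$ is a countable disjoint union of arcs $(a,b)$ with $a<b$ in $E^\circ$, called \emph{gaps}. In \S\ref{SEC2} and \S\ref{SEC3} the set $E$ is nearly closed.

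\subsection{Scales and absolute continuity}

A \emph{scale} is a function $\bs:S\to[0,\infty)$ with $\bs(o)=0$ which is continuous and strictly increasing on each arc $[o,x]$, $x\in S$. It need not be continuous on $S$. At a tip put $\bs(z):=\lim_{x\uparrow z}\bs(x)\leq\infty$. Let $\lambda=d\bs$ be the $\sigma$-finite measure carried by $S$ with $\lambda([o,x])=\bs(x)$, and set
\[
I\varphi(z):=\int_{[o,z]}\varphi\,d\lambda .
\]
For $0\leq\varphi\in L^2(\lambda)$ the function $I\varphi=\sup_n (I\varphi)\circ\pi_n$ is lower semicontinuous on $\bT$. A set is \emph{negligible} if it is contained in $\{I\varphi=\infty\}$ for such a $\varphi$, and ``q.e.'' means outside a negligible set. Countable unions of negligible sets are negligible. A point $z$ is negligible if and only if $\bs(z)=\infty$. In particular negligible sets consist of tips.

Let $\sS$ be the space of functions $f=f(o)+If'$ on $S$ with $f'\in L^2(\lambda)$, and put $\bD(f,v):=\frac12\int f'v'\,d\lambda$. It is a Hilbert space with squared norm $f(o)^2+\bD(f,f)$, and
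\begin{equation}\label{eq:CS}
|f(x)-f(y)|^2\leq 2\lambda([x,y])\,\bD(f,f).
\end{equation}
At a tip we set $f(z):=\lim_{x\uparrow z}f(x)$ whenever a finite limit exists. It exists q.e., since it does where $I|f'|<\infty$. Let $\sC$ be the set of $u\in\sS$ with $u=u\circ\pi_n$ for some $n$.

\begin{lemma}\label{LMS}
\begin{itemize}
\item[\rm(1)] If $f_n\to f$ in $\sS$, then a subsequence converges to $f$ q.e.
\item[\rm(2)] The functions $\bs_i:=\bs(p_i\mt\cdot)\in\sC$ separate the points of $\bT$, and $\sC$ is a dense subalgebra of $C(\bT)$. Multiplication by $u\in\sC$ is bounded on $\sS$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Pass to a subsequence for which $\varphi:=|f'|+\sum_n|f_n'-f'|\in L^2(\lambda)$. It converges on $\{I\varphi<\infty\}$.

(2) If $y\not\leq z$, choose $x\in S$ with $y\mt z<x\leq y$ and $p_i\geq x$. Then $\bs_i(y)\geq\bs(x)>\bs(y\mt z)=\bs_i(z)$. Density follows from the Stone--Weierstrass theorem. Finally $(uf)'=uf'+u'f$, where $u'$ vanishes outside some $S_n$, and on $S_n$ the function $f$ is controlled by \eqref{eq:CS}.
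\end{proof}

\subsection{Dirichlet form associated with $(\bs,\fm,\fk)$}

A \emph{triple} $(\bs,\fm,\fk)$ consists of a scale and two $\sigma$-finite Borel measures on $E$ which charge no negligible set, with $\fm\neq0$. Define
\begin{equation}\label{eq:form}
\begin{aligned}
&\sH:=\Big\{f\in\sS:\int_E f^2\,d(\fm+\fk)<\infty,\ f=0\text{ q.e. on }L\setminus E\Big\},\\
&\sF:=\{f\in\sH: f'\text{ is constant on each gap}\},\\
&\sE(f,v):=\bD(f,v)+\int_E fv\,d\fk .
\end{aligned}
\end{equation}
Put $\sE_1(f,v):=\sE(f,v)+\int fv\,d\fm$ and $\|f\|:=\sE_1(f,f)^{1/2}$. On $\sF$ the form is \eqref{eq:intro}, and an element of $\sF$ is determined by its values on $E^\circ$. Two scales that agree on $E^\circ$ differ by a reparametrization of the gaps. They give the same negligible sets and the same form on $E$, and we identify them.

\begin{lemma}\label{LMH}
$(\sH,\sE_1)$ is a Hilbert space, continuously embedded in $\sS$. Multiplication by $u\in\sC$ is bounded on $\sH$.
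\end{lemma}

\begin{proof}
Suppose $f_n(o)=1$ and $\|f_n\|\to0$. Then $f_n\to1$ in $\sS$, hence $\fm$-a.e.\ along a subsequence, while $f_n\to0$ in $L^2(\fm)$. This is impossible, so the embedding is continuous. The other assertions now follow from Lemma~\ref{LMS}.
\end{proof}

For $f\in\sH$ let $\Pi f$ be obtained by replacing $f'$ on each gap by its $\lambda$-average. Then $\Pi f=f$ at every point of $\overline E$ where $f$ is defined. The map $\Pi$ is the orthogonal projection onto $\sF$, and its kernel consists of the functions vanishing on $E^\circ$.

\begin{definition}
A triple is \emph{admissible} if
\begin{itemize}
\item[(A1)] some $f\in\sF$ is strictly positive q.e.\ on $E$;
\item[(A2)] every $f\in\sF$ which vanishes $\fm$-a.e.\ is zero.
\end{itemize}
\end{definition}

These conditions replace local finiteness and full support; see Corollary~\ref{CORlc}. The second can be localized.

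\begin{lemma}\label{LMloc}
Assume {\rm(A2)}. If $f\in\sF$ vanishes $\fm$-a.e.\ on an open set $O\subset\bT$, then $f(z)=0$ for every $z\in O\cap\overline E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LMS} and truncation there is $u\in\sC$ equal to $1$ near $z$ and to $0$ outside $O$. Then $\Pi(uf)=0$ by (A2), so $f=0$ on $E^\circ$ near $z$. This settles the case $z\in E^\circ$. If $z$ is a tip, then $f$, being affine on gaps, vanishes on some arc $[b,z)$.
\end{proof}

\subsection{Reproducing kernel}

By Lemma~\ref{LMH}, for $x\in S$ there is $g_x=g(x,\cdot)\in\sH$ with $\sE_1(g_x,f)=f(x)$ for all $f\in\sH$. If $x\in E^\circ$, then $g_x$ is orthogonal to the kernel of $\Pi$, so $g_x\in\sF$. We shall twice use the following consequence of the product rule. For any triple, any $h\in\sH$ strictly positive on $S$, and all $u\in\sC$, $f\in\sH$,
\begin{equation}\label{eq:wr}
\sE_1(hu,f)-\sE_1(h,uf)=\frac12\int u'(hf'-h'f)\,d\lambda=\frac12\int h^2u'\,(f/h)'\,d\lambda .
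\end{equation}

\begin{lemma}\label{LMg}
For an admissible triple, $g>0$ on $S\times S$. The functions $h:=g_o/g(o,o)$ and $w(x):=g(x,x)/h(x)^2$ have the following properties.
\begin{itemize}
\item[\rm(1)] $g(x,y)=h(x)h(y)w(x\mt y)$, and $h\sC$ is dense in $\sH$.
\item[\rm(2)] $h$ is non-increasing for $\leq$. It is defined and upper semicontinuous on all of $\bT$, and $h>0$ q.e.\ on $E$.
\item[\rm(3)] For $x\in E^\circ$, with the sum taken over the gaps in $[o,x]$,
\begin{equation}\label{eq:scale}
2\bs(x)=\int_{[o,x]\cap E}h^2\,dw+\sum_{(a,b)}h(a)h(b)\big(w(b)-w(a)\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The function in (A1) is positive on $S$, so $g(x,x)>0$. The function $g_x/g(x,x)$ uniquely minimizes $\|f\|$ subject to $f(x)=1$. Truncation therefore gives $0\leq g_x\leq g(x,x)$.

Let $B$ be a branch at $a\in S$. If $f\in\sH$ and $f(a)=0$, then $f1_B\in\sH$ and $\sE_1(f,f1_B)=\|f1_B\|^2$. Take $x\in S\setminus B$ and $f:=g(a,a)g_x-g(x,a)g_a$. Since $f1_B$ vanishes at $x$ and $a$, we get $f1_B=0$. Thus
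\begin{equation}\label{eq:mult}
g(x,y)g(a,a)=g(x,a)g(a,y),\qquad a\in[x,y].
\end{equation}
Suppose $g_x$ has a zero on $[x,y]$, and let $a$ be the one nearest to $x$. For $b\in[x,a)$ we have $g(x,b)g(b,a)=g(x,a)g(b,b)=0$, so $g_a(b)=0$. Letting $b\to a$ gives $g(a,a)=0$, which is false. Hence $g>0$.

For $a\leq x$, \eqref{eq:mult} gives $h(x)/h(a)=g(a,x)/g(a,a)\leq1$. Taking $a=x\mt y$ in \eqref{eq:mult} now yields the formula in (1). On $[o,x]$ we have $w=g_x/(h(x)h)$, so $w(x\mt\cdot)\in\sC$. Thus $h\sC$ contains every $g_x$ and is dense.

Monotonicity shows that $h=\inf_nh\circ\pi_n$ is everywhere defined and upper semicontinuous. By density and Lemma~\ref{LMS}, every $f\in\sH$ vanishes q.e.\ on $\{h=0\}$. Together with (A1) this proves (2).

Take $u=w(x\mt\cdot)$ and $f=hv$ with $v\in\sC$ in \eqref{eq:wr}. This gives $v(x)-v(o)=\frac12\int h^2u'v'\,d\lambda$, whence $dw=2h^{-2}d\lambda$. On a gap $h$ is affine in $\bs$, so $w(b)-w(a)=2(\bs(b)-\bs(a))/(h(a)h(b))$. This proves (3).
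\end{proof}

\begin{definition}
An admissible triple is \emph{strictly admissible} if $h(z)>0$ for every $z\in E$.
\end{definition}

This is an entrance condition, and it concerns only the tips $z\in E$ with $\bs(z)=\infty$. It is void if $\bs$ is finite on $E$. It can always be achieved by deleting a negligible set from $E$, which does not change the form.

\section{Quasi-regularity and associated Markov processes}\label{SEC3}

We recall the facts to be used. For a Dirichlet form on $L^2(E,\fm)$ and a closed set $F\subset E$, let $\sF_F:=\{f\in\sF:f=0\ \fm\text{-a.e. outside }F\}$. An increasing sequence of closed sets $F_n$ is a \emph{nest} if $\bigcup_n\sF_{F_n}$ is dense in $\sF$. A set is \emph{polar} if it misses all members of some nest. A function is \emph{quasi-continuous} if it is continuous on each member of some nest. Quasi-continuous functions which agree $\fm$-a.e.\ agree outside a polar set. The form is \emph{quasi-regular} if there is a nest of compact sets, a dense set of elements of $\sF$ have quasi-continuous versions, and countably many quasi-continuous elements separate points outside a polar set. Since $E$ is a Lusin space, the following hold.
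\begin{itemize}
\item[(F1)] A quasi-regular form is the Dirichlet form of an $\fm$-symmetric Borel right process on $E\setminus N$, where $N$ is Borel and polar. The process can be restricted so that $N$ contains any given polar set. See \cite[Chapter~IV]{MR92} and \cite[\S1.5, \S3.1]{CF12}.
\item[(F2)] The Dirichlet form of an $\fm$-symmetric right process on $E$ is quasi-regular, and $U^\alpha\varphi$ is quasi-continuous for bounded Borel $\varphi\in L^2(\fm)$. See \cite{F01} and \cite[\S1.5]{CF12}.
\item[(F3)] For Borel $F$ and quasi-continuous $f\in\sF$, the function $x\mapsto\bE_x[e^{-\sigma_F}f(X_{\sigma_F})]$ is a quasi-continuous version of the projection of $f$ onto the $\sE_1$-orthogonal complement of the functions vanishing on $F$ up to a polar set. See \cite[\S4.3]{FOT11} and \cite[\S3.2]{CF12}.
\end{itemize}

\subsection{Quasi-regularity}

\begin{theorem}\label{THMqr}
For an admissible triple, $\fm$ has full support and $(\sE,\sF)$ is a quasi-regular Dirichlet form on $L^2(E,\fm)$. Every $f\in\sF$ is quasi-continuous, and a subset of $E$ is polar if and only if it is negligible.
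\end{theorem}

\begin{proof}
Lemma~\ref{LMloc} applied to $h$ gives full support. By (A2) and Lemma~\ref{LMH}, $(\sE,\sF)$ is a closed form on $L^2(\fm)$. It is Markovian, as one sees by truncating and applying $\Pi$. If $\varphi\in L^2(\fm)$ is orthogonal to $h\sC$, then the finite signed measure $\varphi h\,\fm$ vanishes, and $\varphi=0$. So $\sF$ is dense.

For open $O\subset\bT$ put
\[
\gamma(O):=\inf\{\|e\|:e\in\sH,\ e\geq0,\ e\geq h\text{ on }O\cap S\}.
\]
This set function is monotone and countably subadditive. We make two observations.

(a) \emph{If $O_j$ decreases and $\gamma(O_j)\to0$, then $(E\setminus O_j)$ is a nest.} Choose corresponding $e_j$ with $\|e_j\|\to0$, and let $u\in\sC$. The functions $(h-e_j)^+u$ vanish on $O_j$, are bounded in $\sH$, and converge pointwise on $S$ to $hu$. Hence they converge weakly. Thus $\Pi(hu)$ lies in the closure of the subspace $\bigcup_j\sF_{E\setminus O_j}$, and Lemma~\ref{LMg}(1) applies.

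(b) \emph{If $0\leq\varphi_j\to0$ in $L^2(\lambda)$, then $\gamma(\{I\varphi_j>1\})\to0$.} Since $h\leq1$, we may use $e_j:=\min(h,I\varphi_j)$. We have $0\leq e_j\leq h$ and $|e_j'|\leq\varphi_j+|h'|1_{\{I\varphi_j>h\}}$. As $h>0$ on $S$, Lemma~\ref{LMS}(1) and dominated convergence give $\|e_j\|\to0$.

Applying (a) and (b) to $\{I\varphi>j\}$ shows that negligible subsets of $E$ are polar. Conversely let $(F_n)$ be a nest. By Lemma~\ref{LMloc}, every element of $\bigcup_n\sF_{F_n}$ vanishes on $E\setminus\bigcup_nF_n$. Hence $h=0$ q.e.\ on this set, which is therefore negligible.

Let $f\in\sF$. By (b) there are $n_j$ such that $O^j:=\{I(|f'|1_{S\setminus S_{n_j}})>1/j\}$ satisfies $\gamma(O^j)\leq2^{-j}$. Outside $O^j$ the function $f$ is defined and $|f-f\circ\pi_{n_j}|\leq1/j$. So $f$ is continuous on the complement of $\bigcup_{i\geq j}O^i$, and it is quasi-continuous by (a). The functions $h$ and $\Pi(h\bs_i)$ separate the points of $E\cap\{h>0\}$.

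It remains to find a nest of compact sets. Since $h\in\sH$, there is $0\leq\varphi\in L^2(\lambda)$ with $L\setminus E\subset\{h=0\}\cup\{I\varphi=\infty\}$. The sets $O_j:=\{h<1/j\}\cup\{I\varphi>j\}$ are open and contain $L\setminus E$, so $E\setminus O_j=\overline E\setminus O_j$ is compact. Moreover $\gamma(\{h<1/j\})\leq\|\min(h,1/j)\|\to0$ by dominated convergence. Now use (a) and (b).
\end{proof}

\begin{corollary}\label{CORlc}
Let $E$ be locally compact, and let $\bs$ be finite and continuous on $E$. Then $(\bs,\fm,\fk)$ is strictly admissible if and only if $\fm$ and $\fk$ are Radon and $\fm$ has full support. In this case $(\sE,\sF)$ is regular.
\end{corollary}

\begin{proof}
No point of $E$ is negligible. Every $f\in\sS$ is continuous on $E$, by \eqref{eq:CS} and $\lambda([x,y])=\bs(x)+\bs(y)-2\bs(x\mt y)$. So (A1) forces the measures to be Radon, and full support is part of Theorem~\ref{THMqr}.

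Conversely, full support implies (A2). The set $L\setminus E$ is closed by local compactness. If the measures are Radon, every $u\in\sC$ vanishing near $L\setminus E$ lies in $\sH$. A convergent series of nonnegative functions of this kind gives (A1). These functions also show that $\sF\cap C_c(E)$ is uniformly dense in $C_c(E)$. It is dense in $\sF$ because there is a nest of compact sets.
\end{proof}

\subsection{Associated Markov process}

\begin{definition}\label{DEFsf}
A Borel right process $X$ on a set $E$ satisfying (E) is a \emph{skip-free right process} if the following hold.
\begin{itemize}
\item[(SF)] If $B$ is a branch at $a\in E$ and $x\in E\cap B$, then $\bP_x$-a.s.\ $X_t\in B$ for all $t<\min(T_a,\zeta)$.
\item[(SR$^\circ$)] $\bP_x(T_y<\infty)>0$ for all $x\in E$ and $y\in E^\circ$.
\end{itemize}
We write (SR) for the stronger condition that $\bP_x(\sigma_y<\infty)>0$ for all $x,y\in E$.
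\end{definition}

Condition (SF) is void if $a$ is a leaf. For a Hunt process on a nearly closed subset of the line, it follows from the condition of \cite{L22} that no point of $E$ lies strictly between $X_{t-}$ and $X_t$. This is \cite[Lemma~4.3(2)]{L22}, whose proof does not use the absence of killing.

\begin{theorem}\label{THMex}
For every strictly admissible triple there is an $\fm$-symmetric skip-free right process on $E$ with Dirichlet form $(\sE,\sF)$.
\end{theorem}

\begin{proof}
Take $X$ on $E\setminus N$ as in (F1). The set $N$ is negligible, and every q.e.\ statement holds at all points of $E^\circ$.

\emph{Step 1: hitting properties.} For $y\in E^\circ$, (F3) with $F=\{y\}$ and $f=g_y$ gives
\begin{equation}\label{eq:hit}
\bE_xe^{-\sigma_y}=g_y(x)/g(y,y)>0\quad\text{for q.e. }x .
\end{equation}
Let $B$ be a branch at $a\in E^\circ$ and $F:=E\setminus B$. Put $f_i:=\Pi(h|\bs_i-\bs_i(a)|)$. Then $f_i1_B\in\sF$ vanishes on $F$. Any $v\in\sF$ vanishing q.e.\ on $F$ vanishes on $S\setminus B$, and so is orthogonal to $f_i-f_i1_B$. By (F3),
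\[
\bE_x[e^{-\sigma_F}f_i(X_{\sigma_F})]=0\quad\text{for q.e. }x\in E\cap B.
\]
The $f_i$ are nonnegative and $a$ is their only common zero in $E$. Hence $\sigma_F=T_a$ a.s.\ for these $x$. Thus (SF) and (SR$^\circ$) hold for all starting points in $E^\circ$.

Let $Q\subset E^\circ$ be a countable set containing $o$ and dense in each $E\cap[o,p_i]$. Enlarge $N$ so that the conclusions above hold for all $x\notin N$ and $a,y\in Q$. From a tip $x\notin N$ the process can reach $o$, and hence every point of $E^\circ$. Given $a\in E^\circ$, choose $q\in Q\cap(a,x)$. Up to time $T_q$ the process stays in the branch at $q$ containing $x$, and from then on (SF) for the starting point $q$ applies. So (SF) and (SR$^\circ$) hold on $E\setminus N$.

\emph{Step 2: starting from $z\in N$.} Put $y_0:=o$ and $y_n:=\pi_nz$. Take independent paths $Y^n$ with laws $\bP_{y_n}$. For $n\geq1$ let $\tau_n\in[0,\infty]$ be the entrance time of $Y^n$ into $\{y_{n-1}\}$. Put $R_n:=\sum_{j>n}\tau_j$ and $R_{-1}:=\infty$. By \eqref{eq:hit}, $\bE e^{-\tau_n}=h(y_n)/h(y_{n-1})$. Since $h(z)>0$,
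\[
\bE e^{-R_n}=h(z)/h(y_n)\to1 .
\]
Thus $0<R_n\downarrow0$ a.s. Let $\bP_z$ be the law of the path with $X_0=z$ and $X_t=Y^n_{t-R_n}$ for $R_n\leq t<R_{n-1}$. On $\{R_n<\infty\}$ this path stays in $\bT_{y_n}$ up to time $R_n$, so it is right continuous at $0$.

By (SF) and the strong Markov property on $E\setminus N$, on $\{R_n<\infty\}$ the path after $R_n$ has law $\bP_{y_n}$ and is independent of the past. This gives the Markov property, (SF) and (SR$^\circ$) under $\bP_z$. It also gives $U^\alpha\varphi(z)=\lim_nU^\alpha\varphi(\pi_nz)$ for bounded Borel $\varphi$. So the extended resolvent is Borel, and by Laplace inversion so is the transition function.

For bounded $\varphi\geq0$, the process $e^{-\alpha t}U^\alpha\varphi(X_t)$, $t>0$, is a bounded right continuous supermartingale under $\bP_z$. It has a limit as $t\downarrow0$. Evaluating along the times $R_n$ shows that this limit is $U^\alpha\varphi(z)$. Hence $U^\alpha\varphi(X_t)$ is right continuous on $[0,\infty)$, which implies the strong Markov property \cite[Theorem~I.8.11]{BG68}. Since $\fm(N)=0$, the Dirichlet form is unchanged.
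\end{proof}

\subsection{Killed and time-changed Brownian motion}\label{SECbm}

Fix an admissible triple, and a finite measure $\fm_0$ equivalent to $\lambda$ with $\int\bs\,d\fm_0<\infty$. By \eqref{eq:CS}, $\bD(f,f)+\int f^2d\fm_0$ defines an equivalent norm on $\sS$. So $(\bD,\sS)$ is a strongly local regular Dirichlet form on $L^2(\bT,\fm_0)$ with core $\sC$. We call its diffusion $W$ the \emph{Brownian motion on $(\bT,\bs)$}. The choice of $\fm_0$ affects only its clock.

The polar sets of $W$ are again the negligible sets. Indeed, $\{I\varphi>j\}$ has capacity $O(j^{-2})$. Conversely, a polar set $N$ lies in open sets $O_j$ on which some $f_j\in\sS$ of norm at most $2^{-j}$ is $\geq1$ a.e. By continuity along arcs, $f_j\geq1$ on $O_j\cap S$, and so $I(\sum_j|f_j'|)=\infty$ on $N$. Also every $f\in\sS$ is quasi-continuous for $W$, because $f\circ\pi_n\to f$ in $\sS$ and q.e.

The set $V:=S\cup E$ agrees q.e.\ with $\{h>0\}$, so it is quasi-open. The measures $\fm$ and $\fk$ are smooth for the part of $W$ on $V$, since they charge no polar set and $\int h^2d(\fm+\fk)<\infty$. We can therefore kill $W$ on hitting $L\setminus E$, kill it further by the positive continuous additive functional with Revuz measure $\fk$, and finally change time by the functional with Revuz measure $\fm$. Call the result $\check X$.

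\begin{theorem}\label{THMbm}
The state space of $\check X$ is $E$ up to a negligible set, and its Dirichlet form on $L^2(E,\fm)$ is $(\sE,\sF)$.
\end{theorem}

\begin{proof}
Taking the part on $V$ restricts the domain to the functions vanishing q.e.\ outside $V$. Killing by $\fk$ adds $\int f^2d\fk$ to the form and preserves polar sets. See \cite[\S3.3, \S5.1]{CF12}. After these two steps the form is $(\sE,\sG)$, where
\[
\sG:=\{f\in\sS\cap L^2(\fk):f=0\text{ q.e. on }L\setminus E\}.
\]
An $\sE$-Cauchy sequence which converges $\fm_0$-a.e.\ converges in $\sS$. So $\sG$ is its own extended Dirichlet space, by Lemma~\ref{LMS}(1). The set $E$ is closed in $V$. By (A2), $f\in\sG$ vanishes $\fm$-a.e.\ if and only if it vanishes q.e.\ on $E$. This says that $E$ is the quasi-support of $\fm$ \cite[Theorem~4.6.2]{FOT11}.

By the time change theorem \cite[\S5.2]{CF12}, the form of $\check X$ has domain $\sG|_E\cap L^2(\fm)=\sH|_E$ and value $\sE(Hf,Hf)$. Here $Hf\in\sG$ agrees with $f$ q.e.\ on $E$ and is $\sE$-orthogonal to the functions vanishing q.e.\ on $E$. These properties mean that $Hf=\Pi f$.
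\end{proof}

\section{Skip-free right processes on trees}\label{SEC4}

In this section $E$ only satisfies (E), and $X$ is a skip-free right process on $E$. The functions $h$, $w$ and $g$ will be defined anew from $X$. In the end they coincide with those of Lemma~\ref{LMg}.

\subsection{Hitting times}

For $x\in E$ and $y\in E^\circ$ put $\psi(x,y):=\bE_xe^{-T_y}$. This lies in $(0,1)$ if $x\neq y$. By (SF) and the strong Markov property,
\begin{equation}\label{eq:psi}
\psi(x,y)=\psi(x,a)\psi(a,y),\qquad a\in[x,y]\cap E^\circ .
\end{equation}
Hence
\[
d(x,y):=-\log\big(\psi(x,y)\psi(y,x)\big),\qquad x,y\in E^\circ,
\]
is additive along arcs and positive off the diagonal. The time needed for $j$ round trips between distinct $x,y\in E^\circ$ has Laplace transform $e^{-jd(x,y)}$ at $1$. So a.s.\ only finitely many such trips are made in bounded time.

The second part of the next lemma takes the place of quasi-left-continuity.

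\begin{lemma}\label{LMhit}
\begin{itemize}
\item[\rm(1)] Let $x\in E$, and let $x_n\in E^\circ\setminus\{x\}$ tend to $x$ monotonically along an arc. Then $T_{x_n}\downarrow0$, $\bP_x$-a.s.
\item[\rm(2)] $E$ is nearly closed, and $d$ is continuous on $(E\cap[x,y])^2$ for all $x,y\in E^\circ$.
\item[\rm(3)] $\bP_x(\sigma_x=0)=1$ for $x\in E^\circ$. In particular $\psi(\cdot,x)$ is $1$-excessive.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By (SF), $T_{x_n}$ decreases to $R:=\inf_nT_{x_n}$, and $\bP_x(R<\infty)>0$. On $\{R<\infty\}$ we have $X_R=x$ by right continuity, and $R\circ\theta_R=0$. The strong Markov property gives $\bP_x(R<\infty)=\bP_x(R<\infty)\bP_x(R=0)$.

(2) Let $x_0,y\in E^\circ$, and let $x_n\in E\cap[x_0,y]$ move strictly away from $x_0$, with limit $\xi$. It suffices to show that $\xi\in E$ and $d(x_n,\xi)\to0$. We work under $\bP_{x_0}$. The times $T_{x_n}$ increase strictly to a limit $T$. The return times $C_n:=T_{x_n}+T_{x_0}\circ\theta_{T_{x_n}}$ increase to a limit $C\geq T$, and
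\begin{equation}\label{eq:C}
\bE_{x_0}e^{-C}=e^{-\delta},\qquad\delta:=\lim_nd(x_0,x_n)\leq d(x_0,y)<\infty .
\end{equation}
So $\{C<\infty\}$ has positive probability. The following statements hold a.s.\ on this event.

For each $j$, the point $x_j$ is not visited during $[T_{x_n},T)$ once $n$ is large. Otherwise, by (SF), both $x_j$ and $x_{j+1}$ would be visited during each of these intervals, and there would be infinitely many round trips before $T$. For $j=0$ this shows that $C_n=T+T_{x_0}\circ\theta_T=C$ for large $n$. Thus $X_C=x_0$ and $T<\zeta$. For general $j$, (SF) applied at time $T_{x_n}$ shows that $X_T$ equals $x_j$ or lies in the branch at $x_j$ containing $x_n$. Hence $\xi\in[x_0,X_T]$, and
\[
c(x_0,X_T,y)\in A:=E\cap[\xi,y].
\]

Let $z$ be the point of $\overline A$ nearest to $\xi$. Choose $a_i\in A$ tending to $z$, with $a_i=z$ if $z\in A$ and strictly monotonically otherwise. For all large $i$ we have $a_i\in[x_0,X_T]$, so $T_{a_i}\leq T$ by (SF). Also $T_{a_i}\geq T_{x_n}$ for every $n$. Therefore $T_{a_i}=T$ and $X_T=a_i$ for all large $i$. This forces $z\in A$, and it shows that $C=T_z+T_{x_0}\circ\theta_{T_z}$ on $\{C<\infty\}$.

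Now \eqref{eq:C} gives $d(x_0,z)\leq\delta$, that is, $d(x_n,z)\to0$. Then $T_{x_n}\to0$ in $\bP_z$-probability, and right continuity at time $0$ yields $x_n\to z$. So $\xi=z$.

(3) If $x$ is a limit of other points $x_n\in E^\circ$ along an arc, then $\bE_xe^{-\sigma_x}\geq e^{-d(x,x_n)}\to1$. Otherwise every branch $B$ at $x$ begins with a gap, so $x$ is not in the closure of $E\cap B$. On $\{\sigma_x>0\}$, (SF) and the Markov property at rational times show that $X_t$ stays in a single branch for $0<t<\min(\sigma_x,\zeta)$. This contradicts right continuity at $0$.
\end{proof}

By (1), for every $x\in E$ and bounded Borel $\varphi$,
\begin{equation}\label{eq:tips}
\psi(x,\pi_nx)\to1,\qquad U^\alpha\varphi(x)=\lim_nU^\alpha\varphi(\pi_nx).
\end{equation}

\subsection{Speed measure of a skip-free right process}

Define
\[
h(x):=\psi(x,o)>0,\quad x\in E;\qquad w(x):=e^{d(o,x)},\quad x\in E^\circ .
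\]
Both are continuous on each $E\cap S_n$ by Lemma~\ref{LMhit}(2). Since $h=\lim_nh\circ\pi_n$ on $E$, the function $h$ is Borel. Extend $w$ linearly across the gaps, and to the tips by monotone limits. It is then continuous and strictly increasing on each arc $[o,x]$, $x\in S$. Put
\[
\fm(dy):=\frac{U(o,dy)}{h(y)},\qquad g(x,y):=h(x)h(y)w(x\mt y).
\]

\begin{theorem}\label{THMsym}
We have $U(x,dy)=g(x,y)\fm(dy)$ for every $x\in E$. The process $X$ is $\fm$-symmetric, and every $\sigma$-finite symmetrizing measure is a multiple of $\fm$.
\end{theorem}

\begin{proof}
Let $x\in E^\circ$, let $a\leq b$ lie in $E\cap[o,x]$, and let $A\subset\{y\in E:a\leq x\mt y\leq b\}$ be Borel. Every arc from $o$ to $A$ contains $a$, and every arc from $x$ to $A$ contains $b$. By (SF),
\[
U(o,A)=\psi(o,a)U(a,A),\qquad U(x,A)=\psi(x,b)U(b,A).
\]
The strong Markov property also gives
\[
\psi(b,a)U(a,A)\leq U(b,A)\leq U(a,A)/\psi(a,b).
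\]
By \eqref{eq:psi} we have $\psi(x,a)/\psi(o,a)=h(x)w(a)$, and likewise for $b$. Therefore
\[
h(x)w(a)U(o,A)\leq U(x,A)\leq h(x)w(b)U(o,A).
\]
For $\varepsilon>0$, the compact set $E\cap[o,x]$ is covered by finitely many such arcs $[a,b]$ with $w(b)-w(a)\leq\varepsilon$. Indeed, take for $a$ and $b$ the extreme points of its nonempty intersections with the sets $\{j\varepsilon\leq w\leq(j+1)\varepsilon\}$. Letting $\varepsilon\to0$ we obtain $U(x,dy)=h(x)w(x\mt y)U(o,dy)$. This extends to tips $x\in E$ by \eqref{eq:tips} and monotone convergence.

So $U$ and its powers are $\fm$-symmetric. Let $u,v\in C(\bT)$. Since $h$ is bounded and $\fm$-integrable, the function
\[
\alpha\mapsto\int\big(hu\,U^\alpha(hv)-hv\,U^\alpha(hu)\big)\,d\fm
\]
is analytic on $(0,\infty)$. It vanishes for $|\alpha-1|<1$, where $U^\alpha$ is a power series in $U$. Hence it vanishes identically. As $h$ is $1$-excessive, $P_t(hv)$ is right continuous in $t$. Laplace inversion gives $\int hu\,P_t(hv)\,d\fm=\int hv\,P_t(hu)\,d\fm$ for all $t$, which proves symmetry.

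Let $\fm'$ be another symmetrizing measure. If $\fm(A)=0$, then $U1_A\equiv0$, so $\int_AU1\,d\fm'=0$ and $\fm'(A)=0$. Write $\fm'=\rho\,\fm$. Then $\rho(x)g(x,y)=\rho(y)g(x,y)$ for $\fm\otimes\fm$-a.e.\ $(x,y)$. Since $0<g<\infty$ a.e., $\rho$ is constant.
\end{proof}

\subsection{Scale and killing measure of a skip-free right process}

\begin{theorem}\label{THMtriple}
There are $\bs$ and $\fk$ such that $(\bs,\fm,\fk)$ is strictly admissible and \eqref{eq:form} is the Dirichlet form of $X$.
\end{theorem}

\begin{proof}
\emph{Step 1: representation of the constant function.} Put $\varphi_n:=n(1-nU^{n+1}1)$, so that $\varphi_n\geq n/(n+1)$. The resolvent equation gives $U\varphi_n=nU^{n+1}1\to1$. The measures $\varphi_nh\,\fm$ have masses $U\varphi_n(o)\to1$. A subsequence converges weakly to a probability measure $\nu$ on $\overline E$, and $\nu\geq h\,\fm$. For $x\in S$ the function $w(x\mt\cdot)$ is continuous on $\bT$. So Theorem~\ref{THMsym} yields, for $x\in E^\circ$,
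\begin{equation}\label{eq:nu}
\frac1{h(x)}=\int w(x\mt z)\,\nu(dz)=1+\int_{[o,x]}\nu(\bT_y)\,dw(y).
\end{equation}
Use \eqref{eq:nu} to define $h$ on all of $S$, and extend it to $L$ by monotone limits. On $E$ this agrees with the original $h$, by \eqref{eq:tips}.

\emph{Step 2: the scale.} Define $\bs(x):=\frac12\int_{[o,x]}h^2\,dw$. This is a scale, and \eqref{eq:nu} becomes $h'(y)=-2\nu(\bT_y)$. In particular $h'$ is constant on each gap. By Fubini's theorem,
\begin{equation}\label{eq:fub}
\int I\varphi\,d\nu=\int\varphi(y)\nu(\bT_y)\,\lambda(dy)=-\frac12\int\varphi h'\,d\lambda,\qquad\varphi\geq0 .
\end{equation}
The choice $\varphi=-h'$ gives $\bD(h,h)=\int(1-h)\,d\nu\leq1$, so $h\in\sS$. Then \eqref{eq:fub} is finite for $\varphi\in L^2(\lambda)$. Thus $\nu$ charges no negligible set, and
\begin{equation}\label{eq:Dh}
\bD(h,f)+\int f\,d\nu=f(o),\qquad f\in\sS .
\end{equation}

\emph{Step 3: the killing measure.} Let $\widetilde E:=\{z\in\overline E:h(z)>0\}$. It is obtained from $E$ by adding some tips, so it is nearly closed with the same $L$, $E^\circ$ and gaps. Define $\fk:=h^{-1}(\nu-h\,\fm)$ on $\widetilde E$. Then $(\bs,\fm,\fk)$ is a triple on $\widetilde E$. Denote its spaces by $\widetilde\sH$ and $\widetilde\sF$.

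Since $\int h^2d(\fm+\fk)=\int h\,d\nu\leq1$, we have $h\in\widetilde\sF$, and (A1) holds. Every $f\in\widetilde\sH$ vanishes $\nu$-a.e.\ outside $\widetilde E$, so \eqref{eq:Dh} reads $\sE_1(h,f)=f(o)$. For $x\in S$ the function $u:=w(x\mt\cdot)$ lies in $\sC$, with $u(o)=1$ and $h^2u'=2\cdot1_{[o,x]}$. By \eqref{eq:wr},
\[
\sE_1(hu,f)=f(o)+\int_{[o,x]}(f/h)'\,d\lambda=\frac{f(x)}{h(x)},\qquad f\in\widetilde\sH .
\]
Hence $g$ is the reproducing kernel of $\widetilde\sH$.

\emph{Step 4: identification of the form.} For bounded Borel $\varphi\in L^2(\fm)$, let $G\varphi\in\widetilde\sF$ represent the functional $f\mapsto\int f\varphi\,d\fm$. For $x\in E^\circ$ we have $G\varphi(x)=\int g_x\varphi\,d\fm=U\varphi(x)$. By \eqref{eq:tips}, $G\varphi=U\varphi$ on all of $E$.

To prove (A2), fix $x\in E^\circ$. From \eqref{eq:psi} with $a=x\mt y$ we get $g_x(y)=g(x,x)\psi(y,x)$ for $y\in E$. So $g_x$ is $1$-excessive by Lemma~\ref{LMhit}(3). Put $\chi_n:=n(g_x-nU^{n+1}g_x)$. Then $0\leq\chi_n\leq ng_x$ and $U\chi_n=nU^{n+1}g_x\uparrow g_x$. Moreover
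\[
\|G\chi_n\|^2=\int\chi_n\,U\chi_n\,d\fm\leq\int\chi_ng_x\,d\fm=U\chi_n(x)\leq g(x,x).
\]
Thus $G\chi_n$ is bounded and converges pointwise on $E^\circ$ to $g_x$, so it converges weakly in $\widetilde\sF$. Therefore $f(x)=\lim_n\int f\chi_n\,d\fm$ for every $f\in\widetilde\sF$, and (A2) follows.

By Theorem~\ref{THMqr}, $(\sE,\widetilde\sF)$ is a Dirichlet form on $L^2(\widetilde E,\fm)=L^2(E,\fm)$. Its $1$-resolvent is $G=U$, so it is the Dirichlet form of $X$.

\emph{Step 5: the boundary condition.} Since $X$ is a right process on $E$, (F2) provides a nest of compact sets $K_n\subset E$. By Lemma~\ref{LMloc} with $O=\bT\setminus K_n$, every element of $\widetilde\sF_{K_n}$ vanishes on $L\setminus E$. By Lemma~\ref{LMS}(1), every element of $\widetilde\sF$, and hence of $\widetilde\sH$, vanishes q.e.\ on $L\setminus E$. Applied to $h$, this shows that $\widetilde E\setminus E$ is negligible. So $\fk$ is carried by $E$, and $(\bs,\fm,\fk)$ is an admissible triple on $E$ with $\sH=\widetilde\sH$ and $\sF=\widetilde\sF$. It is strictly admissible because $g_o=h>0$ on $E$.
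\end{proof}

\section{Equivalence between skip-free right processes, Dirichlet forms and time-changed Brownian motions}\label{SEC5}

\subsection{Classification on trees}

\begin{theorem}\label{THMmain}
Let $E$ be a subset of a compact real tree satisfying {\rm(E)}.
\begin{itemize}
\item[\rm(1)] Let $X$ be a Borel right process on $E$ satisfying {\rm(SF)} and {\rm(SR$^\circ$)}. Then $E$ is nearly closed, and there is a strictly admissible triple $(\bs,\fm,\fk)$ such that $X$ is $\fm$-symmetric with Dirichlet form \eqref{eq:form}. The triple is unique up to replacement by $(c\bs,\fm/c,\fk/c)$ with $c>0$.
\item[\rm(2)] If $E$ is nearly closed, every strictly admissible triple arises in this way from a process which is unique up to equivalence.
\item[\rm(3)] For $y\in E$, we have $\bP_x(\sigma_y<\infty)>0$ for all $x\in E$ if and only if $\bs(y)<\infty$. In particular {\rm(SR)} holds if and only if $\bs$ is finite on $E$.
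\item[\rm(4)] The transition function of $X$ agrees with that of the killed and time-changed Brownian motion $\check X$ of \S\ref{SECbm} for q.e.\ starting point, and in particular for every $x\in E$ with $\bs(x)<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Existence is Lemma~\ref{LMhit}(2) and Theorem~\ref{THMtriple}. The stated replacement divides both $\sE$ and $\fm$ by $c$ and does not change the process. By Theorem~\ref{THMsym}, it remains to compare two triples with the same $\fm$ and the same Dirichlet form.

By Theorem~\ref{THMqr}, the two pointwise versions of an element of $\sF$ are both quasi-continuous, so they agree on $E^\circ$. The reproducing kernels therefore agree on $E^\circ\times E^\circ$. By \eqref{eq:scale} the scales agree on $E^\circ$, and we may take them equal. Then
\[
\int h^2v\,d\fk=\sE(h,\Pi(hv))-\bD(h,\Pi(hv)),\qquad v\in\sC,
\]
is the same for both triples. This determines the finite measure $h^2\fk$, and hence $\fk$.

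(2) Existence is Theorem~\ref{THMex}. Consider two such processes and a bounded Borel $\varphi\in L^2(\fm)$. By (F2) the two functions $U^\alpha\varphi$ agree outside a polar set, hence on $E^\circ$. By \eqref{eq:tips} they agree on $E$. So the resolvents coincide, and by right continuity so do the transition functions.

(3) Apply (F3) with $F=\{y\}$ and $f=h$, and evaluate at the non-polar point $o$. If $\bs(y)=\infty$, then $\{y\}$ is polar and the projection is zero, so $\bE_oe^{-\sigma_y}=0$. If $\bs(y)<\infty$, evaluation at $y$ is represented by some $e\in\sF$, and $e(o)=g_o(y)>0$. The projection is $h(y)e/e(y)$, so $\bE_oe^{-\sigma_y}>0$. Finally, $o$ can be reached from every $x\in E$.

(4) By Theorem~\ref{THMbm} the two processes have the same Dirichlet form. Apply (F2) to countably many $\alpha$ and $\varphi$ which determine the resolvent.
\end{proof}

\subsection{Skip-free processes with killing on the line}

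\begin{corollary}\label{CORline}
Let $E\subset[-\infty,\infty]$ be a Borel set with at least two points. For a Borel right process $X$ on $E$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $X$ satisfies {\rm(SF)} and {\rm(SR)}.
\item[\rm(ii)] $E$ is nearly closed, and there are a continuous strictly increasing function $\bs:E\to\bR$, a fully supported Radon measure $\fm$ and a Radon measure $\fk$ on $E$ such that $\bs(X)$ is equivalent to the following process. Take the quasidiffusion on $\bs(E)$ without killing inside whose speed measure is $2\,\fm\circ\bs^{-1}$ in the normalization of \cite{L22}, and kill it by the additive functional whose Revuz measure, relative to $\fm\circ\bs^{-1}$, is $\fk\circ\bs^{-1}$.
\end{itemize}
All data as in {\rm(ii)} occur, and they are unique up to $(c\bs+c',\fm/c,\fk/c)$. The process $X$ is equivalent to a Hunt process, which has no killing inside if and only if $\fk=0$.
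\end{corollary}

\begin{proof}
Take $\bT=[\inf E,\sup E]$ and change the sign of the scale to the left of $o$. The scales that are finite on $E$ then become the continuous strictly increasing real functions on $E$ vanishing at $o$. A nearly closed subset of an interval is locally compact. By Theorem~\ref{THMmain} and Corollary~\ref{CORlc}, the processes in (i) correspond to the data in (ii). Their forms are regular and have no nonempty polar sets, so they have Hunt realizations on all of $E$.

For $\fk=0$, the image of \eqref{eq:form} under $\bs$ is the form of \cite[Theorem~3.6]{L22}. It belongs to the stated quasidiffusion by \cite[\S6]{L22}. Killing intersects the domain with $L^2(\fk)$ and adds $\int f^2d\fk$ \cite[\S6.1]{FOT11}, which gives \eqref{eq:form} for general $\fk$. As no point is polar, the form determines the process from every starting point. The last assertion follows from \cite[Theorem~6.1]{L22} and the uniqueness of the triple.
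\end{proof}

\section{Examples}\label{SEC6}

\subsection{Failure of symmetry}

Let $E$ consist of the three leaves of a tripod, and let $X$ jump cyclically among them at rate one. Then (SF) and (SR) hold, but $X$ has no nonzero symmetrizing measure. So $E$ must be required to contain the branch points. Uniform motion to the right on $\bR$ shows that (SR$^\circ$) cannot be dropped either.

\subsection{Markov chains on an infinite star}

Let $\bT$ be the union of arcs $[o,z_n]$, $n\geq1$, which meet only at $o$ and whose lengths tend to zero. Let $E=\{o,z_1,z_2,\dots\}$. This set is compact and there are no tips. Write $c_n:=1/(2\bs(z_n))$, $m_n:=\fm(\{z_n\})$ and $k_n:=\fk(\{z_n\})$. Then
\[
\sE(f,f)=\sum_nc_n(f(z_n)-f(o))^2+\int f^2d\fk .
\]
Minimizing over each $f(z_n)$ with $f(o)=1$ shows that (A1) means
\[
\sum_n\min(c_n,m_n+k_n)<\infty .
\]
Condition (A2) means that all $m_n$ are positive, and that $\fm(\{o\})>0$ or $\sum_nc_n=\infty$. By Theorem~\ref{THMmain} this lists all skip-free right processes on $E$. If $c_n=1$, then $\bs$ is discontinuous at $o$, and we get chains of the type of Kolmogorov's example with an instantaneous state; see \cite{KR56}. If $\sum_nc_n<\infty$, $m_n=1$ and $\fm(\{o\})>0$, the speed measure is not Radon.

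\subsection{A diffusion with discontinuous scale}

On the same tree take $E=\bT$, $\bs(z_n)=n$, $\fk=0$, and a finite measure $\fm$ charging every arc. Then $1\in\sF$, and (A2) follows from continuity along arcs. For bounded $f\in\sF$ we have $f\circ\pi_n\to f$ in $\sF$, so $\sC$ is a core. The form is thus regular and strongly local. Its process is a conservative diffusion on a compact space, and it can reach every point from every point. Its scale, which is unique up to a factor, is unbounded in every neighbourhood of $o$.

\subsection{Boundary conditions on a Cantor set}

Let $\bT$ be the rooted binary tree compactified by its Cantor set $L$ of ends, and let $\bs$ be the graph distance from the root. Every single end is negligible. However, the uniform probability measure $\beta$ on $L$ satisfies $\int\beta(\bT_y)^2\lambda(dy)=\sum_n2^n4^{-n}<\infty$. As in \eqref{eq:fub}, it charges no negligible set.

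Let $Z\subset L$ be closed, and let $E$ consist of the vertices and $L\setminus Z$. Let $\fm$ be a finite measure on the vertices charging each of them, and let $\fk:=\vartheta\beta|_{L\setminus Z}$ with $\vartheta\geq0$. Condition (A2) is clear, and (A1) follows by summing nonnegative functions in $\sC$ that vanish near $Z$. After deleting the negligible set $E\cap\{h=0\}$ we obtain a skip-free right process. It is absorbed on $Z$, and it is reflected ($\vartheta=0$) or elastically killed ($\vartheta>0$) on the rest of the boundary. If $Z\neq L$, it hits $E\cap L$ with positive probability although it hits no given end. So it satisfies (SR$^\circ$) but not (SR).

\end{document}
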